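# Double-funnel energy landscapes with unbounded barriers arbitrarily close to the Lennard-Jones potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 38-atom Lennard-Jones cluster is the standard example of a landscape on which a wide secondary funnel obstructs global optimization. The evidence is numerical, and the computed pathways bound the energy barrier only from above. Here we prove that the same mechanism operates at every large size $N$ for a single smooth, finite-range pair potential, which can be chosen uniformly as close to the Lennard-Jones potential as desired. The landscape is characterized in two ways. First, we locate the two funnel bottoms and the level at which they join in the disconnectivity graph. Above the bulk energy, these levels are of order $N^{2/3}$ and in the ratio $1:2^{1/3}:3^{1/3}$, to any prescribed accuracy. Second, we show that the free energy barrier for entering the funnel of the global minimum is at least of order $Nk_BT$ at every temperature. Metropolis sampling therefore needs exponentially many steps to enter this funnel, and so do parallel and simulated tempering. The potential is a designed one, and the unperturbed Lennard-Jones case remains open.

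## I. INTRODUCTION

Whether a system of many atoms can find its lowest-energy structure depends on the organization of its potential energy surface [1]. A single funnel guides relaxation towards the global minimum [2]. A second funnel can act as a trap, particularly if it is the wider of the two. This picture is used for proteins, glasses and clusters alike, and disconnectivity graphs [3] display it by recording the energies at which low-lying regions become connected.

The best-studied examples are clusters bound by the Lennard-Jones (LJ) potential,

$$v(r)=4\,(r^{-12}-r^{-6}),\tag{1}$$

where we set $\epsilon=\sigma=k_B=1$. Doye, Miller and Wales [4] showed numerically that $\mathrm{LJ}_{38}$ has a narrow face-centred-cubic (fcc) funnel containing the global minimum, and a wide icosahedral funnel. Their best interfunnel pathway rises 4.22 above the bottom of the first and 3.54 above the bottom of the second. They also computed a free energy profile and identified the temperature at which the fcc funnel is most easily entered. The corresponding barriers for $\mathrm{LJ}_{75}$ are 8.69 and 7.48 [5]. A network of $10^5$ minima left the $\mathrm{LJ}_{38}$ values unchanged [6], and parallel tempering can equilibrate this cluster [7].

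A pathway, however, gives only an upper bound on a barrier, whereas trapping requires a lower bound. Nor do individual sizes show whether the obstruction can grow with $N$, or whether tempering can always remove it.

The rigorous results known to us concern other settings. NP-hardness proofs for clusters use prescribed sites or interactions [8], as do recent barrier bounds for pinned ions [9]. Barriers of surface order are classical for lattice spins [10]. Tempering can be exponentially slow for mean-field spins and for mixtures with a narrow mode [11], although on a fixed, regular double-well landscape its cost is polynomial in $1/T$ [12]. We know of no proof of a diverging interfunnel barrier, or of the failure of tempering, for freely moving identical atoms with a fixed pair potential.

Here we prove both. Fix $\eta>0$, $\lambda>0$ and $0<\xi\le1/100$. We construct one smooth potential $V$ of finite range, with $|V-v|\le\eta$ everywhere. For all large $N$, its global minimum $E_1$, the bottom $E_2$ of a second funnel, and the level $E_3$ at which the funnels join obey

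$$\big|E_j+uN-j^{1/3}sN^{2/3}\big|\le\xi\,sN^{2/3},\qquad j=1,2,3,\tag{2}$$

where $u$ and $s>0$ are constants. The free energy barrier for entering the funnel of the global minimum is at least $\lambda NT+sN^{2/3}/7$ at every temperature $T$.

The perturbation is weak but has a very long range. It divides the cluster into equal droplets, which form either an fcc or a simple hexagonal crystal. Several ingredients are borrowed:

- Weak repulsion is known to select a finite droplet size [13].
- Wells at chosen distances are the basic device of inverse design [14].
- Comparing local environments with a perfect lattice is standard in crystallization proofs [15].
- Designed radial potentials have recently yielded a continuum phase transition [16].
- Our final dynamical step is the usual bottleneck argument [11].

In Section II we construct the potential and determine the main branching of its disconnectivity graph. In Section III we turn to the free energy and the dynamics.

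## II. DISCONNECTIVITY GRAPH

To bound a barrier from below we must control every configuration, including strained and disordered ones. We first obtain a geometric inequality for sets of points, called sites, and then build a potential whose energy obeys it.

### A. Two incompatible crystals

Let $\mathsf L_f$ be the fcc lattice with nearest-neighbour distance 1. Let $\mathsf L_h$ be the simple hexagonal lattice with both spacings equal to $b=6^{-1/6}$. Their densities are $\rho_f=\sqrt2$ and $\rho_h=2\sqrt2$.

Write $D_f$ and $D_h$ for their sets of nonzero distances, and $D=D_f\cup D_h$. The squares of the distances in $D_f$ are integers. Those in $D_h$ are $b^2(i^2+ij+j^2+l^2)$ with integer $i,j,l$, and the bracket never equals 6. Since $b^2$ is algebraic of degree three, the two sets are disjoint.

We use a bond range $R$, a larger range $L$ and a tolerance $\delta$. The tolerance is less than a tenth of the smallest gap in $\{0\}\cup D$ below $L+2$. A finite set $S$ of sites is *exact* if all its separations lie in $D$. It is *admissible* if every separation up to $L$ is within $\delta$ of $D$.

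For $\alpha=f,h$, two sites form an *$\alpha$-bond* if their separation is within $\delta$ of $D_\alpha\cap(0,R]$. (In an exact set we take the tolerance to be zero.) A site of the perfect lattice has

$$z_\alpha=\tfrac{4\pi}{3}\rho_\alpha R^3\,[1+O(1/R)]\tag{3}$$

bonds. Let $q_\alpha(x)$ be the number of $\alpha$-bonds at $x$, divided by $z_\alpha$. We call $x$ *$\alpha$-rich* if $q_\alpha(x)\ge0.9$.

**Lemma 1.** *Let $R$ be large. Suppose that $S$ is exact and $q_f(x)+q_h(x)\ge0.9$ for some $x\in S$. Then $S$ lies in a congruent copy of $\mathsf L_f$ or $\mathsf L_h$, and this copy is generated by $x$ and its bonded neighbours.*

*Proof.* The site $x$ has of order $R^3$ neighbours. A plane contains only $O(R^2)$ of them, because separations are at least $b$. We can therefore choose 18 neighbours, one at a time, with no four coplanar. Every two-colouring of the pairs among 18 points contains a monochromatic quadruple [17]. Hence there is a nondegenerate tetrahedron whose edges all have the same type.

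Measure lengths in units of 1 or $b$, according to this type. The squared edges are then integers. Every squared separation in $S$ is an integer or an integer multiple of $t$, where $t=b^{\pm2}$.

Put the vertices at $y_0=0,y_1,y_2,y_3$, and let $G$ be the Gram matrix of the last three. For any site $y$, write $|y-y_i|^2=p_i+p_i't$ with integer coefficients. The numbers $c_i=y\cdot y_i$ satisfy

$$c_i=\tfrac12\big[p_0-p_i+G_{ii}+(p_0'-p_i')t\big],\qquad c^{T}G^{-1}c=p_0+p_0't.$$

Since $t$ has degree three, the coefficient of $t^2$ in the second equation vanishes. The matrix $G$ is positive definite, so $p_i'=p_0'$ for each $i$. Thus every site has rational coordinates in the basis $y_1,y_2,y_3$. All squared separations are therefore rational, so they are integers and have the type of the tetrahedron.

It follows that the differences of sites generate a lattice $\Gamma$ in which all squared lengths are integers. Any three-dimensional lattice, of cell volume $|\Gamma|$, has a basis whose lengths are its successive minima $l_1\le l_2\le l_3$, and $l_1l_2l_3\le\sqrt2\,|\Gamma|$ [18]. For lattices with integer squared lengths this has three consequences.

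1. The cell volume is at least $1/\sqrt2$.
2. If $|\Gamma|<1$, the basis vectors have unit length and inner products $0$ or $\pm\frac12$. The lattice is then fcc, with $|\Gamma|=1/\sqrt2$, or simple hexagonal, with $|\Gamma|=\sqrt3/2$.
3. A ball of radius $r\ge l_3$ contains at most $\frac{4\pi}{3}(r+3l_3)^3/|\Gamma|=\frac{4\pi}{3}r^3/|\Gamma|+O(r^2)$ points. The error is uniform, because $|\Gamma|\ge l_3/\sqrt2$.

Apply these facts to the sublattice $\Gamma'$ generated by the bonds at $x$. For type $f$, its density is at least $0.9\sqrt2-O(1/R)>2/\sqrt3$, so it is fcc.

For type $h$, its density is at least $1.8/\sqrt3-O(1/R)>1$, so it is hexagonal or fcc. The fcc lattice has a vector of length $\sqrt6$, which is not a separation in $S$. The sites could then occupy at most alternate points along each line in that direction. Their density would be at most $1/\sqrt2+O(1/R)$, which is too small. So $\Gamma'$ is hexagonal.

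In both cases $|\Gamma'|<2|\Gamma|$, and hence $\Gamma=\Gamma'$. ∎

### B. Surface energy

Let $S$ contain $m_f$ $f$-rich sites, $m_h$ $h$-rich sites and $m_0$ others. Define

$$\Delta(S)=\sum_{x\in S}\big[1-q_f(x)-q_h(x)\big],\qquad \gamma=\tfrac{9}{16}z_f^{1/3}.$$

**Lemma 2.** *Given $\zeta>0$, we can choose $R$, $L$, $\delta$ and a constant $C$ such that every admissible $S$ satisfies*

$$\Delta\ge m_0/10,\qquad \Delta\ge(1-\zeta)\,\gamma\,\big(m_f^{2/3}+2^{1/3}m_h^{2/3}\big)-C.\tag{4}$$

*Moreover, the $j$ points of $\mathsf L_f$ nearest the origin have $\Delta\le(1+\zeta)\gamma j^{2/3}+C$. The same holds for $\mathsf L_h$ with $\gamma$ replaced by $2^{1/3}\gamma$.*

*Proof.* Choose $\theta$ small, and the integer $K$ and the range $R$ large, all depending on $\zeta$. Put $L=20KR$. Next choose $\omega$ small, and finally $\delta$.

*Local lattices.* An admissible set of diameter at most $L$ has a bounded number of sites. By compactness, if $\delta$ is small enough, it can be made exact by moving each site less than $\omega$. For small $\omega$ this preserves all bonds and their types.

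Apply this to the sites within $L/2$ of a given site, and use Lemma 1. A rich site then has bonds of one type only, with $q_\alpha\le1$. Every other site has $q_f+q_h<0.9$. Thus all terms of $\Delta$ are nonnegative, and the first inequality in (4) follows.

Each rich site $o$ also acquires a copy $\Gamma_o$ of its lattice, which approximates all sites within $L/2$ of $o$ to accuracy $\omega$. Suppose that a second rich site $o'$ lies within $L/2-R-1$ of $o$. Then $o'$ and its neighbours appear in both exact sets, with identical separations, and they generate $\Gamma_{o'}$. Hence $o'$ has the same type as $o$, and an isometry takes $\Gamma_{o'}$ onto $\Gamma_o$. This isometry moves a nondegenerate lattice tetrahedron by at most $2\omega$. The two lattices therefore agree to $O(\omega)$ within distance $L$ of $o$.

*A continuum set.* For $0\le i\le K$, let $S_i$ comprise the sites within $2iR$ of an $f$-rich site. All their bonds have type $f$, and $S_K$ is disjoint from its hexagonal counterpart. The layers $S_{i+1}\setminus S_i$ contain no rich sites, so one of them has at most $m_0/K$ members. Fix such an $i<K$.

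Assign to each $x\in S_i$ an $f$-rich site $o(x)$ within distance $2iR$. Take the Voronoi cell of the point of $\Gamma_{o(x)}$ that approximates $x$, and dilate it about that point by $1+\theta$. Let $\Omega$ be the union of these dilated cells, each of which has circumradius less than 1.

Nearby lattices agree to $O(\omega)$, and $\omega\ll\theta$. Consequently the cells shrunk by $1-\theta$ are disjoint, and

$$|\Omega|\ge(1-\theta)^3m_f/\rho_f.\tag{5}$$

For the same reason, if $x'\in S_i$ is bonded to $x$, then the undilated cell of $x'$ in $\Gamma_{o(x)}$ lies in $\Omega$.

Let $\Pi(\Omega)$ be the measure of the set of pairs $y\in\Omega$, $y'\notin\Omega$ with $|y-y'|\le R-2$. If $y$ lies in the dilated cell of $x$, then $y'$ lies in the cell of a point of $\Gamma_{o(x)}$ that is within bonding range of $x$. That point is either vacant or represents a site outside $S_i$. Bonds leaving $S_i$ end in the chosen layer, so there are at most $z_fm_0/K$ of them. Therefore

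$$\Pi(\Omega)\le(1+\theta)^3\rho_f^{-2}z_f\,(\Delta_f+m_0/K),\tag{6}$$

where $\Delta_f$ is the contribution of $S_i$ to $\Delta$.

*Isoperimetry.* By the Riesz rearrangement inequality [19], a ball minimizes $\Pi$ among sets of given volume. When a ball of radius $r$ is translated by a distance $d$, the volume uncovered lies between $\pi r^2d-\pi d^3/4$ and $\pi r^2d$. Integration over translations gives

$$\Pi(\Omega)\ge\pi^2r^2(R-2)^4-\pi^2R^6/6,\qquad \tfrac{4\pi}{3}r^3=|\Omega|.$$

Combining this with (3), (5) and (6), we obtain

$$\Delta_f+\frac{m_0}{K}\ge\frac{(1-\theta)^2}{(1+\theta)^3}\,[1-O(1/R)]\,\tfrac9{16}z_f^{1/3}m_f^{2/3}-C.$$

The same argument applies to type $h$, for which $z_h=2z_f[1+O(1/R)]$. Add the two bounds and use $\Delta_f+\Delta_h\le\Delta$ and $m_0\le10\Delta$. This proves (4).

*Spherical crystals.* Let $r$ be the distance of the outermost of the $j$ points. Their Voronoi cells cover the ball of radius $r-1$, so $\frac{4\pi}{3}(r-1)^3\le j/\rho_\alpha$.

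A missing bond joins a cell inside radius $r+1$ to a cell outside radius $r-1$. Points of these two cells are at most $R+2$ apart. Treating the shell between the two radii separately, we find

$$z_\alpha\Delta\le\rho_\alpha^2(r+1)^2\Big[\pi^2(R+2)^4+\tfrac{32\pi^2}{3}(R+2)^3\Big].$$

Together with (3), this gives the upper bounds. ∎

From now on $R$, $L$ and $\delta$ are fixed, with $\zeta=\xi/4$.

### C. The potential

Put $a=\eta/3$, and round $v$ upwards to a step function,

$$v_1=a\big(\lfloor v/a\rfloor+1\big).$$

This function is upper semicontinuous and vanishes for $r\ge r_c$, for some finite $r_c$. The LJ potential is stable [20] and $v_1\ge v$. Hence there is a constant $B$ such that $\sum v_1\ge-Bj$ for any $j$ atoms.

Choose $0<U<a$ with $U/a$ irrational, and define

$$H(j)=\min_{j\text{ atoms}}\sum_{\text{pairs}}(v_1+U).$$

The minimum exists because the values of $\sum v_1$ are multiples of $a$. The numbers $H(j)/j$ are distinct, by irrationality, and tend to infinity. They therefore have a unique least value $\mu=H(k)/k\le0$. Since $H(j)/j^2\to U/2$, there is a $g>0$ with

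$$H(j)-\mu j\ge gj^2\qquad(j\ne k).\tag{7}$$

Link two atoms if they are closer than $r_c$, and call the connected components *fragments*. Any minimizer for $H(k)$ is a single fragment, since otherwise its energy would exceed $\mu k$. Its diameter is thus less than $kr_c$.

By upper semicontinuity the minimizers form an open set. We may therefore fix a minimizer $Y$ and a radius $d_0\le1/4$ with the following property. The closed balls of radius $d_0$ about the atoms of $Y$ are disjoint, and moving the atoms within them brings no separation to a jump of $v_1$.

Choose a length $\Lambda$ so large that

$$\delta\Lambda\ge4(kr_c+1),\qquad U\big(\lfloor\Lambda/2r_c\rfloor-1\big)\ge4(B+1).\tag{8}$$

Around each distance $|\Lambda\ell+y-y'|$, with $0\ne\ell\in\mathsf L_\alpha$ and $y,y'\in Y$, place an open *window* of type $\alpha$. Hexagonal windows have half-width 1. The fcc windows have half-width $w\le1$, which will be fixed in Section III. Every window lies within $\delta\Lambda/2$ of the corresponding distance $\Lambda|\ell|$. Define

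$$W(r)=\begin{cases}-2J/(k^2z_\alpha)&\text{in a window of type }\alpha\text{ with }|\ell|\le R,\\[2pt] 0&\text{in any other window, or if }r>(L+1)\Lambda,\\[2pt] U&\text{otherwise.}\end{cases}\tag{9}$$

Distances of the last kind are called *penalized*. They include all *close* distances, $r\le\Lambda/2$. The constant $J>0$ is fixed in Lemma 3, and is small enough that $W\ge-a$.

A *droplet* is a fragment of exactly $k$ atoms, none of which is at a penalized distance from an atom of another fragment. All atoms outside droplets are *stray*. Let $S$ be the set of centres of mass of the droplets, scaled by $1/\Lambda$.

By (8), an atomic separation between two droplets differs from the separation of their centres by at most $\delta\Lambda/2$. Hence $S$ is admissible. Moreover, two droplets are $\alpha$-bonded exactly when their atomic separations lie in attractive windows of type $\alpha$.

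**Lemma 3.** *For sufficiently small $J$, independent of $N$ and $w$, every configuration satisfies*

$$\sum_{\rm pairs}(v_1+W)\ge\mu N-J\sum_{x\in S}\big[q_f(x)+q_h(x)\big].\tag{10}$$

*Proof.* The attraction between droplets gives the last term. It remains to show that all other terms sum to at least $\mu N$.

Let there be $M$ stray atoms, and $P$ close pairs of stray atoms. For a fragment with $j$ atoms and $p$ close pairs, put $F=\sum v_1+Up-\mu j$. There are three cases.

- If $j\ne k$ and $jr_c\le\Lambda/2$, all pairs are close, and (7) gives $F\ge g(j+p)$.
- If $jr_c>\Lambda/2$, connectivity gives each atom at least $\lfloor\Lambda/2r_c\rfloor-1$ close partners. Then (8) gives $F\ge j+Up/2$.
- If $j=k$, then $F\ge0$. Unless the fragment is a droplet, it has a penalized pair with another fragment.

Divide the cost $U$ of each penalized pair between fragments into thirds: one for each fragment and one for the pair itself. It follows that the $v_1$ terms and the penalties together are at least $\mu N+g'(M+P)$, where $g'=\min\{g,1,U/3k^2\}$.

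Now tile space with cubes of side $\Lambda/4$. Any two atoms in one cube are close. A cube therefore holds at most $k$ atoms belonging to droplets. If cube $c$ holds $M_c$ stray atoms, then $\sum_cM_c^2\le M+2P$.

Attractive pairs are shorter than $(R+1)\Lambda$. Hence at most $C'(M+P)$ of them involve a stray atom, where $C'$ depends only on $R$ and $k$. For small $J$ their total attraction is no larger than $g'(M+P)$. ∎

We also need reference configurations. Put $n=N/k$ and $n_0=\lfloor n\rfloor$. For $0\le j\le n_0$, the configuration $X_j$ consists of:

- translates of $Y$ at the $j$ points of $\Lambda\mathsf L_f$ nearest the origin;
- a distant crystal of $n_0-j$ translates, built in the same way on $\Lambda\mathsf L_h$;
- the remaining atoms, fewer than $k$, placed out of range of everything else.

The energy of $X_0$ is unchanged when each atom moves by at most $d_0$. The same is true of $X_{n_0}$ with radius $\min(d_0,w/4)$.

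Finally we obtain $V$ by smoothing the jumps of $v_1+W$ from above, after $w$ has been fixed. We use intervals so short that $|V-v|\le3a=\eta$, and that they contain no separation occurring in the $X_j$ or in the two neighbourhoods just described. The energy $E=\sum V$ then obeys (10), and the reference energies are unchanged.

### D. The two funnels

Our order parameter is the fraction of atoms in $f$-rich droplets,

$$Q=km_f/N.$$

Moving one atom, by any distance, can create or destroy droplets only within range of its old and new positions. Droplets are separated by more than $\Lambda/2$, so only a bounded number are affected. Thus **a single-atom move changes $Q$ by $O(1/N)$**.

We divide configuration space into three regions,

$$\mathcal H=\{Q<\tfrac13\},\qquad\mathcal T=\{\tfrac13\le Q\le\tfrac12\},\qquad\mathcal F=\{Q>\tfrac12\}.$$

Let $E_1$ be the global minimum of $E$, and $E_2$ its infimum on $\mathcal H$. Let $E_3$ be the infimum, over continuous paths from $\mathcal H$ to $\mathcal F$, of the highest energy on the path. Put

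$$u=J/k-\mu,\qquad s=J\gamma k^{-2/3},\qquad \varphi(Q)=Q^{2/3}+2^{1/3}(1-Q)^{2/3}.$$

The function $\varphi$ is concave, with $\varphi(1)=1$, $\varphi(0)=2^{1/3}$ and maximum $\varphi(\frac13)=3^{1/3}$.

**Theorem 1.** *For all sufficiently large $N$, every configuration satisfies*

$$E+uN\ge\big[\varphi(Q)-\xi/2\big]\,sN^{2/3}.\tag{11}$$

*The levels $E_1$, $E_2$ and $E_3$ obey (2), and every global minimum has $Q>0.99$.*

*Proof.* By (10) and the first inequality in (4),

$$E+uN\ge J\big(\Delta+n-|S|\big)\ge\tfrac{J}{10}\,(n-m_f-m_h).\tag{12}$$

If $E+uN\ge2sN^{2/3}$, then (11) is immediate. Otherwise (12) shows that $m_h=n(1-Q)-O(N^{2/3})$. Substituting this and $m_f=nQ$ into the second inequality in (4) gives (11), because $\zeta\varphi<0.37\xi$.

For the reference configurations, $E(X_j)+uN=J\Delta+O(1)$. Lemma 2 therefore gives

$$E(X_j)+uN\le\big[\varphi(j/n_0)+\xi/2\big]\,sN^{2/3}.\tag{13}$$

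We have $Q(X_0)=0$, while (12) gives $Q(X_{n_0})=1-O(N^{-1/3})$. Since $\varphi\ge1$ everywhere and $\varphi\ge2^{1/3}$ on $[0,\frac13]$, the bounds on $E_1$ and $E_2$ follow. A global minimum has $\varphi(Q)\le1+\xi$, whereas $\varphi>1.05$ on $[0,0.99]$.

To pass from $X_j$ to $X_{j+1}$, carry one droplet rigidly from the hexagonal crystal to the next fcc site. The droplets are small compared with their spacing, so it can be kept out of contact with the others. It interacts with a bounded number of atoms, and the energy changes by $O(1)$. With (13), this proves the upper bound on $E_3$.

Conversely, consider any continuous path of finite energy from $\mathcal H$ to $\mathcal F$. By uniform continuity we can approximate it by small single-atom moves, raising its highest energy by an arbitrarily small amount. One of the resulting configurations has $Q=\frac13+O(1/N)$. Applying (11) there proves the lower bound on $E_3$. ∎

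The disconnectivity graph thus has two deep stems. The barrier is at least $0.42\,sN^{2/3}$ from the fcc side, and at least $0.16\,sN^{2/3}$ from the hexagonal side. These bounds cover all pathways, including those through disordered states. They do not exclude further branching within either region.

## III. FREE ENERGY LANDSCAPE

At positive temperature the entropy of intermediate states can reduce a barrier, as it does for $\mathrm{LJ}_{38}$ [4]. We now show that a sufficiently narrow funnel remains inaccessible at all temperatures.

Confine the atoms to a cube of volume $\kappa N$. The constant $\kappa$ is chosen, independently of $w$, so that the cube can hold either $X_0$ or $X_{n_0}$ together with its neighbourhood of constant energy.

Write $\nu=4\pi d_0^3/3$. Counting permutations, the neighbourhood of $X_0$ gives a subset of $\mathcal H$ of volume $N!\,\nu^N$ on which $E=E(X_0)$.

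Compare this with the whole of $\mathcal T\cup\mathcal F$. Join two atoms if their separation lies in an attractive fcc window. The vectors with such lengths have total volume at most $C_1w$, with $C_1$ independent of $w$. If $Q\ge\frac13$, at least $N/3$ atoms have a partner in this graph. Two-colouring a spanning forest then gives $\lceil N/6\rceil$ atoms, each of which has a partner outside the chosen set.

There are at most $2^N$ choices for this set, and at most $N$ choices for each partner. Integrating first over the chosen atoms gives, for $C_1w\le\kappa$,

$$\mathrm{Vol}(\mathcal T\cup\mathcal F)\le(2\kappa N)^N\,(C_1w/\kappa)^{N/6}.$$

Since $N!\ge(N/e)^N$, we can fix $w$, independently of $N$, so small that

$$\mathrm{Vol}(\mathcal T\cup\mathcal F)\le e^{-\lambda N}\,N!\,\nu^N.\tag{14}$$

This completes the definition of $V$. The fcc region, taken at all energies, is exponentially smaller than one low-lying plateau of the hexagonal funnel.

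For a weight $\psi(E)\ge0$ and a region $\mathcal R$, let $Z_\psi(\mathcal R)=\int_{\mathcal R}\psi(E)\,dX$. We allow any nonincreasing $\psi$ with $0<Z_\psi(\mathcal H)<\infty$. This includes the canonical and microcanonical ensembles, and uniform sampling below an energy threshold. For $\psi=e^{-E/T}$, the free energy of a region is $A(\mathcal R)=-T\ln Z_\psi(\mathcal R)$.

**Theorem 2.** *For all sufficiently large $N$ and every such weight,*

$$Z_\psi(\mathcal T)\le e^{-\lambda N}Z_\psi(\mathcal H).\tag{15}$$

*In the canonical ensemble, at every $T>0$,*

$$A(\mathcal T)-A(\mathcal H)\ge\lambda NT+\tfrac17\,sN^{2/3}.\tag{16}$$

*There is also a constant $c>0$ such that the equilibrium probability of $\mathcal F$ tends to 1 if $T\le cN^{-1/3}$, and to 0 if $T\ge N^{-1/3}/c$.*

*Proof.* On $\mathcal T$ we have $\varphi(Q)\ge\varphi(\frac12)>1.423$. By (11) and (13), the energy there exceeds $E(X_0)$ by more than $sN^{2/3}/7$. Using (14),

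$$Z_\psi(\mathcal T)\le\psi\big(E(X_0)+\tfrac17sN^{2/3}\big)\,e^{-\lambda N}N!\,\nu^N,\qquad Z_\psi(\mathcal H)\ge\psi\big(E(X_0)\big)\,N!\,\nu^N.$$

These inequalities give (15) and (16).

Next, $E(X_0)-E_1\le0.3\,sN^{2/3}$. In the canonical ensemble, (14) therefore yields

$$Z(\mathcal F)/Z(\mathcal H)\le\exp\big(-\lambda N+0.3\,sN^{2/3}/T\big).$$

Conversely, the energy on $\mathcal H\cup\mathcal T$ exceeds $E(X_{n_0})$ by more than $sN^{2/3}/5$. The neighbourhood of $X_{n_0}$ lies in $\mathcal F$ and has volume $N!\,\nu'^N$, for a constant $\nu'>0$. Hence

$$Z(\mathcal H\cup\mathcal T)/Z(\mathcal F)\le(e\kappa/\nu')^N\exp\big(-sN^{2/3}/5T\big).$$

The last assertion follows for small $c$. ∎

As in $\mathrm{LJ}_{38}$, the global minimum's funnel dominates only at low temperature. Above the crossover it is entropically suppressed. Below the crossover the energy barrier, divided by $T$, is itself at least of order $N$. Equation (16) shows that there is no favourable temperature between these regimes.

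We finally translate this into running times. Choose $c'>0$ so that displacing at most $c'N$ atoms, by any distances, changes $Q$ by less than $1/6$. Such a move cannot lead directly from $\mathcal H$ to $\mathcal F$.

**Corollary.** *Consider Markov chains whose configurational moves displace at most $c'N$ atoms per step, and weights as in Theorem 2.*

*(a) Let $n_r$ replicas have arbitrary weights $\psi_1,\dots,\psi_{n_r}$, with exchanges allowed. Suppose that the chain preserves the product distribution, and starts from that distribution conditioned on all replicas lying in $\mathcal H$. The probability that any replica leaves $\mathcal H$ within $t$ steps is at most*

$$t\,\big[(1+e^{-\lambda N})^{n_r}-1\big].$$

*(b) Let simulated tempering use any ladder that includes $T=\infty$, with stationary probability $p_\infty$ at that level. If it starts there from uniformly random coordinates, the probability of visiting $\mathcal T\cup\mathcal F$ within $t$ steps is at most $(t+1)\,e^{-\lambda N}/p_\infty$.*

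*Proof.* In (a), the first exit lands in $(\mathcal H\cup\mathcal T)^{n_r}\setminus\mathcal H^{n_r}$. The initial law is bounded by the stationary law divided by the stationary probability of $\mathcal H^{n_r}$. This bound persists at every step. The probability of being in the landing set at a given step is therefore at most

$$\prod_i\big[1+Z_{\psi_i}(\mathcal T)/Z_{\psi_i}(\mathcal H)\big]-1.$$

Now use (15) and sum over the steps.

In (b), the law at every step is at most $1/p_\infty$ times the stationary law. By (15), the latter gives $\mathcal T$ probability at most $e^{-\lambda N}$. By (14), the initial state lies outside $\mathcal H$ with probability at most $e^{-\lambda N}$. Summing these bounds proves the claim. ∎

Ordinary Metropolis sampling is the case $n_r=1$. Every global minimum lies in $\mathcal F$. Provided that $n_r$ and $1/p_\infty$ are subexponential in $N$, each of these methods therefore needs at least $e^{[\lambda-o(1)]N}$ steps to find one with appreciable probability.

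## IV. CONCLUSIONS

The study of $\mathrm{LJ}_{38}$ [4] linked four features: a narrow funnel containing the global minimum, a wide competitor favoured by entropy, a large barrier between them, and slow optimization. We have proved that all four occur for one isotropic pair potential at every sufficiently large size. The energy barrier is bounded on both sides and grows as $N^{2/3}$. The free energy barrier defeats every choice of temperature, as well as the tempering methods that succeed for 38 atoms.

At $N=38$, replacing $v$ by $V$ changes each energy, and each connection level between two configurations, by at most $703\eta$. For small $\eta$ the same potential therefore also retains the double funnel of Ref. [4]. The droplets serve only to keep $V$ close to $v$. For $\eta\ge3$ we have $v_1\ge0$ and $k=1$, and the two crystals are made of single atoms.

The results have definite limits. They do not treat the unperturbed LJ potential or certify its barrier of 4.22, and the competing structure here is hexagonal rather than icosahedral. Closeness to $v$ is uniform only: as $\eta$ decreases, the range of the perturbation grows and $s$ becomes small. The tolerance $\delta$ comes from compactness, so we have no explicit size at which the theorems begin to apply. The dynamical bounds do not cover arbitrary cooling schedules, sampling biased by an order parameter, or basin-hopping [21]. Whether interfunnel barriers are unbounded for the LJ potential itself remains open.
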